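\documentclass[10pt,reqno]{amsart}
\usepackage{geometry,amssymb,amsmath}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\begin{document}

\title[Mean extinction time in a switching environment]
{The Eyring--Kramers law for the extinction time of\\ epidemics in a switching environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact asymptotics of the mean extinction time of a multitype
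epidemic in a population of size $K$ whose rates follow a randomly switching
environment. If the infection grows on average but declines along some
sequence of environments, then the mean is asymptotic to $K^p/\gamma$, for
constants that we identify, and the rescaled extinction time is exponential in
the limit. For the multigroup SIS model, only the logarithmic asymptotics were
known. The result also applies to an SIRS model and to the contact process on
good expanders, for which we compute $\gamma$ in closed form. We restart the
epidemic at each extinction and evaluate the stationary flux of the restarted
process, using the extinction probability of a branching process in random
environment as a test function.
\end{abstract}

\maketitle

\section{Introduction}

In the contact process of Harris \cite{harris}, also called the SIS model,
infected individuals pass an infection to their neighbors and become
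susceptible again when they recover. In a finite population the infection
disappears at some time $\tau$, the \emph{extinction time}. For constant
supercritical rates, $\tau$ typically grows exponentially in the population
size $K$ \cite{ds,sv}. An asymptotic formula for $\EE\tau$ itself, and not only
for its logarithm, is known as an Eyring--Kramers law. Such laws hold for
birth-and-death chains \cite{ccm,hyz}, and Jo \cite{jo} recently proved one for
the contact process on stars.

The picture changes when the rates fluctuate in time. An unfavorable period
acts on all individuals at once, so a run of bad luck lasting a time of order
$\log K$ can end the epidemic. Using one-dimensional diffusion approximations,
Leigh \cite{leigh} and Lande \cite{lande} found that the lifetime of a
population then grows only as a power of $K$. This power law is a basic rule
in the assessment of extinction risk. It was studied further by WKB methods in
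\cite{kms}, and by Baca\"er \cite{bacaer} for the one-group SIS model in a
two-state environment.

For structured populations, no one-dimensional formula is available. As
$K\to\infty$, the infected proportions follow a randomly switched differential
equation. Bena\"im and Strickler \cite{bs} showed that its persistence is
decided by a top Lyapunov exponent. Prodhomme and Strickler \cite{ps} then
treated the finite multigroup SIS model. When the Lyapunov exponent is positive
and the linearized system can approach the origin, they proved that
\begin{equation}\label{eq:log}
 \EE\tau=K^{p+o(1)},
\end{equation}
where $p$ is the zero of a moment Lyapunov function. This is the closest
earlier result. It leaves open whether $K^{-p}\EE\tau$ converges, or even stays
away from $0$ and $\infty$, and we know of no later work that decides this.

In this article we prove that $K^{-p}\EE\tau$ converges and we identify the
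limit. Theorem \ref{thm:main} allows any number of types, switching rates that
depend on the epidemic, and further compartments such as immune individuals.
Its sharp form assumes that the switched equation has only one stationary law
in which the infection is present. We verify this for the multigroup SIS model,
for an SIRS model, and for the contact process on expanders whose degree grows
with $K$. Graphs of bounded degree are not covered.

Our starting point is the idea of \cite{jo}. One makes the absorbed process
\emph{regenerative}, reads the mean extinction time off a stationary flux, and
computes the flux from an approximate equilibrium potential. (Restarted
processes also appear in \cite{fkmp}.) On a star the stationary distribution is
explicit, so variational principles for the capacity can be used. Here it is
not explicit. We choose instead a test function that is \emph{exactly} harmonic
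for the linearized dynamics, namely the extinction probability of a branching
process in random environment. Only the nonlinear terms then contribute to the
flux. They are small near extinction, so a weak limit and a moment bound for
the stationary distribution suffice.

Several other tools are borrowed. Eigenfunctions associated with moment
Lyapunov exponents serve as barriers in \cite{bax}, and moment Lyapunov
exponents underlie \cite{ps}. The power decay of our test function is a
statement of Kesten--Goldie type \cite{kesten,goldie}; see \cite{grey} for
branching processes with one type. We prove it by the method of Choquet and
Deny \cite{cd}. Our derivation of the limit law is close in spirit to the
resolvent approach of \cite{lms}.

\section{Model and Main Results}

For each $K$, let $(\eta_t)_{t\ge0}$ be a continuous-time Markov chain on a
finite set, with generator $L_K$. We observe three functions of its state:
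\begin{itemize}
\item the numbers $Z\in\ZZ_+^d$ of infected individuals of $d\ge1$ types;
\item a background variable $Y\in\RR^n$, $n\ge0$, such as an immune proportion;
\item the environment $\xi$, which lies in a fixed finite set $\mathcal E$.
\end{itemize}
Put $X=Z/K$ and $\tau=\inf\{t:Z_t=0\}$. The vector $U=(X,Y)$ lies in a fixed
compact set $\mathcal U\subset\RR_+^d\times\RR^n$ that contains $(x,0)$ for all
small $x\ge0$. A transition changes at most one of $U$ and $\xi$. If it changes
$U$, it adds $\ell/K$, where $\ell=(\ell',\ell'')$ belongs to a fixed finite
subset of $\ZZ^d\times\RR^n$. The pair $(U,\xi)$ need not be Markov. We write
$u=(x,y)$ and make the following assumptions.%
\footnote{We use $|\cdot|$ for the sum of the absolute values of the entries of
a vector or matrix, and $\|y\|$ for the Euclidean norm. Positive constants
$c,C$ may change from line to line and do not depend on $K$ or on the state. We
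write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if $f\lesssim g\lesssim f$.
Estimates involving $K$ are meant for large $K$.}

\begin{enumerate}
\item[(A1)] There are nonnegative Lipschitz functions $\beta_\ell(\cdot,\xi)$
and $Q_{\xi\zeta}$ on $\mathcal U$, and numbers $\eps_K=o(1/\log K)$, such that
the jump $\ell$ has total rate $K\beta_\ell(U,\xi)+O(\eps_K|Z|)$ and the switch
$\xi\to\zeta$ has total rate $Q_{\xi\zeta}(U)+O(\eps_K)$. The flows of the
vector fields $F^\xi=\sum_\ell\ell\,\beta_\ell(\cdot,\xi)$ preserve $\mathcal U$.

\item[(A2)] For $\ell'\ne0$, we have
\[
 \beta_\ell(u,\xi)=\langle b_\ell(\xi),x\rangle+O\bigl(|x|(|x|+\|y\|)\bigr),
\]
where $b_\ell(\xi)\in\RR_+^d$ has $j$th entry zero unless $\ell'+e_j\ge0$. The
matrices $A^\xi=\sum_{\ell'\ne0}\ell'\,b_\ell(\xi)^{\mathsf T}$, which are
nonnegative off the diagonal, are irreducible. So is the chain on $\mathcal E$
with rates $Q_{\xi\zeta}(0)$. Recovery is always possible:
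$\sum_{\ell'=-e_j}\beta_\ell(u,\xi)\ge cx_j$ for every $j$.

\item[(A3)] The background relaxes in the absence of infection:
$\sum_\ell\langle y,\ell''\rangle\beta_\ell(u,\xi)\le-c\|y\|^2+C|x|\|y\|$.
\end{enumerate}

Three processes approximate the chain. The \emph{limit process} on
$\mathcal U\times\mathcal E$ has generator
\[
 \LL f(u,\xi)=\langle F^\xi(u),\nabla f(u,\xi)\rangle
 +\sum_\zeta Q_{\xi\zeta}(u)[f(u,\zeta)-f(u,\xi)].
\]
A stationary law $\mu$ of this process is \emph{persistent} if $\mu(x=0)=0$. It
\emph{reaches the boundary} if $\mu(|x|<\delta)>0$ for every $\delta>0$. The
\emph{linear process} and the \emph{branching process} have generators
\begin{align*}
 \LL_0f(x,\xi)&=\langle A^\xi x,\nabla f(x,\xi)\rangle
 +\sum_\zeta Q_{\xi\zeta}(0)[f(x,\zeta)-f(x,\xi)],\\
 L_0f(z,\xi)&=\sum_{\ell'\ne0}\langle b_\ell(\xi),z\rangle[f(z+\ell',\xi)-f(z,\xi)]
 +\sum_\zeta Q_{\xi\zeta}(0)[f(z,\zeta)-f(z,\xi)].
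\end{align*}
The linear process is $(M_tx,\xi_t)$, where $\dot M_t=A^{\xi_t}M_t$ and
$M_0=I$. Its moment Lyapunov function
\[
 g(a)=\lim_{t\to\infty}\frac1t\log\EE_\xi|M_t|^{-a},\qquad a\ge0,
\]
exists and is convex by Lemma \ref{lem:eigen}, and $g(0)=0$. Our last
assumption selects the regime of \eqref{eq:log}, in which the infection grows
typically but can decline.
\begin{enumerate}
\item[(A4)] The function $g$ takes both negative and positive values.
\end{enumerate}
Thus $g$ has a unique zero $p>0$, with $g<0$ on $(0,p)$ and $g>0$ on
$(p,\infty)$. Let $q(z,\xi)$ be the probability that the branching process
started from $(z,\xi)$ dies out. Proposition \ref{prop:tail} shows that
\begin{equation}\label{eq:h}
 h(x,\xi)=\lim_{R\to\infty}R^p\,q(\lfloor Rx\rfloor,\xi),
 \qquad x\in\RR_+^d\setminus\{0\},
\end{equation}
exists and is positive and continuously differentiable.

\begin{theorem}[Eyring--Kramers law]\label{thm:main}
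Assume \textup{(A1)--(A4)}. Take initial states with $Z_0\ne0$ and
$\|Y_0\|/|Z_0|\to0$ as $K\to\infty$, and put $q_0=q(Z_0,\xi_0)$.
\begin{enumerate}
\item A persistent stationary law exists, and $\EE\tau\gtrsim K^p$. If every
such law reaches the boundary, then $\EE\tau\asymp K^p$.
\item Suppose that the persistent stationary law $\mu$ is unique. Then
\begin{equation}\label{eq:gamma}
 \gamma=\int\LL h\,d\mu
\end{equation}
converges absolutely. If $\mu$ reaches the boundary, then $\gamma>0$ and
\begin{equation}\label{eq:EK}
 \EE\tau=\frac{1-q_0}{\gamma}\,K^p\,(1+o(1)),\qquad
 \EE e^{-s\tau/K^p}=q_0+(1-q_0)\frac{\gamma}{\gamma+s}+o(1)
\end{equation}
for every $s>0$. Otherwise $\gamma=0$ and $K^{-p}\EE\tau\to\infty$.
\end{enumerate}
\end{theorem}

If $|Z_0|\to\infty$, then $q_0\to0$, so \eqref{eq:EK} says that
$\EE\tau\sim K^p/\gamma$ and that $\tau/\EE\tau$ tends in law to a unit
exponential variable. If $n=0$, the estimates are uniform over all initial
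states with $Z_0\neq0$.

We give three applications. In each of them the environment is an irreducible
chain with constant rates. In the \emph{multigroup SIS model}, group $i$ has
$K_i=\lfloor\theta_iK\rfloor$ members, where $\theta_i>0$. It gains an infected
individual at rate $(K_i-Z_i)\sum_j\lambda_{ij}(\xi)Z_j/K$ and loses one at
rate $\rho_i(\xi)Z_i$. Each matrix $\lambda(\xi)$ is nonnegative and
irreducible, and $\rho_i(\xi)>0$.

\begin{theorem}[Multigroup SIS model]\label{thm:sis}
If the multigroup SIS model satisfies \textup{(A4)}, then \eqref{eq:EK} holds
with $0<\gamma<\infty$, uniformly over initial states with $Z_0\ne0$.
\end{theorem}

For the other two applications, let $\mathcal E=\{0,1\}$. In state $i$ the
infection rate is $\lambda_i\ge0$, the recovery rate is $\rho_i>0$, and the
environment switches at rate $k_i>0$. Assume that
\begin{equation}\label{eq:two}
 r_0=\rho_0-\lambda_0>0,\qquad r_1=\lambda_1-\rho_1>0,\qquad
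 a_0>a_1,\quad\text{where }a_i=k_i/r_i.
\end{equation}

\begin{theorem}[Contact process on expanders]\label{thm:contact}
Let $G_K$ be a $D_K$-regular graph on $K$ vertices whose adjacency eigenvalues,
except for the largest, are $o(D_K/\log K)$ in absolute value. Consider the
contact process on $G_K$ with recovery rate $\rho_\xi$ and infection rate
$\lambda_\xi/D_K$ per edge. If \eqref{eq:two} holds and the number of initially
infected vertices tends to infinity, then
\[
 \EE\tau=\frac{k_0+k_1}{k_0k_1}\,
 \frac{\Gamma(p)\,\Gamma(a_1+1)^2}{p\,\Gamma(a_0)^2}
 \Bigl(\frac{K}{\Delta^2}\Bigr)^{p}(1+o(1)),
 \qquad p=a_0-a_1,\quad \Delta=\frac{\lambda_0}{r_0}+\frac{\lambda_1}{r_1}.
\]
\end{theorem}

This includes complete graphs, and Ramanujan graphs with
$D_K/(\log K)^2\to\infty$. In the \emph{SIRS model} on $K$ individuals,
infections occur at rate $\lambda_\xi Z(1-X-Y)$, where $Y$ is the immune
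proportion. Each infected individual becomes immune at rate $\rho$, and each
immune individual becomes susceptible at rate $w>0$.

\begin{theorem}[SIRS model]\label{thm:sirs}
If \eqref{eq:two} holds with $\rho_0=\rho_1=\rho$ and $\|Y_0\|/|Z_0|\to0$, then
the SIRS model satisfies \eqref{eq:EK} with $p=a_0-a_1$ and $0<\gamma<\infty$.
\end{theorem}

Section \ref{sec:linear} determines the decay of $q$. Section \ref{sec:regen}
introduces the regenerative process and bounds its stationary mass near
extinction. Section \ref{sec:proof} computes the flux and proves the theorems.

\section{The Linearized Dynamics}\label{sec:linear}

We first construct homogeneous eigenfunctions of $\LL_0$. We then use them as
barriers for $q$ and prove \eqref{eq:h}.

\subsection{Homogeneous Eigenfunctions}

\begin{lemma}\label{lem:eigen}
The limit $g(a)$ exists, does not depend on $\xi$, and is convex in $a$. For
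each $a>0$ there is a $C^2$ function $h_a$ on
$(\RR_+^d\setminus\{0\})\times\mathcal E$, homogeneous of degree $-a$, such that
\[
 \LL_0h_a=g(a)h_a,\qquad h_a\asymp|x|^{-a},\qquad
 |\nabla^kh_a|\lesssim|x|^{-a-k}\quad(k=1,2).
\]
The constants are uniform for $a$ in bounded sets.
\end{lemma}

\begin{proof}
Choose $C$ so that all the matrices $A_+^\xi=A^\xi+CI$ are nonnegative. During
a unit of time, some state $\xi$ is occupied for a time at least
$1/|\mathcal E|$. Discarding $A_+^\zeta$ for $\zeta\ne\xi$ gives
$M_1\ge e^{-C}\exp(A_+^\xi/|\mathcal E|)$ entrywise. By irreducibility, all
entries of $M_t$ are $\asymp1$ for $1\le t\le2$, uniformly in the path of the
environment. Splitting off a factor of unit duration at each end, we see that
\begin{equation}\label{eq:comparable}
 \text{all entries of $M_t$ are $\asymp|M_t|$ for $t\ge1$.}
\end{equation}
Since $M_t\ge e^{-C}I$ for $t\le1$, the entries of $M_t^{\mathsf T}\one$ are
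$\asymp|M_t|$ for every $t\ge0$. Hence $|M_tx|\asymp|M_t||x|$ for $x\ge0$.

Let $m_\xi(t)=\EE_\xi|M_t|^{-a}$ and $m=\sum_\xi m_\xi$. The Markov property at
time $1$ gives $m_\xi(t)\asymp m_\xi(t+1)\asymp m(t)$. At time $t$ it then gives
$m(t+s)\asymp m(t)m(s)$. Fekete's lemma, applied in both directions, shows that
$g(a)$ exists and that $m_\xi(t)\asymp e^{g(a)t}$. Convexity follows from
H\"older's inequality.

Now set
\[
 f_t(x,\xi)=e^{-g(a)t}\,\EE_\xi\langle M_t^{\mathsf T}\one,x\rangle^{-a}.
\]
Uniformly in $t$, we have $f_t\asymp|x|^{-a}$ and
$|\nabla^kf_t|\lesssim|x|^{-a-k}$ for $k\le3$. So the averages
$T^{-1}\int_0^Tf_t\,dt$ have a limit point $h_a$ in $C^2_{\rm loc}$ as
$T\to\infty$. Since $\EE_\xi f_t(M_sx,\xi_s)=e^{g(a)s}f_{t+s}(x,\xi)$, we get
$\EE_\xi h_a(M_sx,\xi_s)=e^{g(a)s}h_a(x,\xi)$. Differentiate at $s=0$.
\end{proof}

We set $h_a(0,\xi)=0$. Taylor's formula then gives, for integer $z\ne0$,
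\begin{equation}\label{eq:L0h}
 L_0h_a=g(a)h_a+O(|z|^{-a-1}).
\end{equation}

\subsection{Asymptotics of the Extinction Probability}

Given the path of the environment, let $e^{-\sigma_j}$ be the probability that
the progeny of one individual of type $j$ dies out. Different individuals
evolve independently given this path. Therefore
\[
 q(x,\xi)=\EE_\xi e^{-\langle x,\sigma\rangle}
\]
for integer $x$, and we use this formula to define $q$ for all $x\in\RR_+^d$.

\begin{lemma}\label{lem:q}
We have $q(x,\xi)\asymp(1+|x|)^{-p}$ and
$|\nabla^kq(x,\xi)|\lesssim(1+|x|)^{-p-k}$ for $k=1,2$. Moreover,
$q(z,\xi)\le1-c$ for integer $z\ne0$, and
\begin{equation}\label{eq:almost}
 \LL_0q(x,\xi)=O(|x|^{-p-1})\qquad\text{for }|x|\ge1.
\end{equation}
\end{lemma}

\begin{proof}
By (A2), the first event in the life of an individual is its recovery with
probability at least $c$, whatever the environment does. So $\sigma_j\le C$.
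Let $\bar s$ be the largest, over all types, of the conditional survival
probabilities of an individual born at time $1$. Starting from type $j$, the
number of individuals of type $i$ at time $1$ has conditional mean $\asymp1$,
by \eqref{eq:comparable}, and bounded second moment. It is therefore positive
with probability at least $c$. It follows that
$\sigma_j\asymp1-e^{-\sigma_j}\asymp\bar s$ for every $j$. Thus
$\langle x,\sigma\rangle\asymp|x||\sigma|$, and
\begin{equation}\label{eq:grad}
 |\nabla^kq(x,\xi)|\lesssim(1+|x|)^{-k}q(x/2,\xi).
\end{equation}

Put $b=p+\frac12$, so that $g(b)>0$. By \eqref{eq:L0h}, there is an integer $R$
such that, for $|z|\ge R$,
\[
 h_p\pm h_b\asymp|z|^{-p},\qquad L_0(h_p-h_b)\le0\le L_0(h_p+h_b).
\]
Start the branching process with $|z|\ge R$, and let $T$ be the first time its
size equals $R$. The size decreases only by unit steps. On $\{T=\infty\}$ it
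tends to infinity, because extinction has probability bounded below from any
bounded set. Optional stopping for the two functions gives
$\PP[T<\infty]\asymp|z|^{-p}$. Hence $q\asymp(1+|x|)^{-p}$ at integer points,
and everywhere by monotonicity. The bounds on the derivatives follow from
\eqref{eq:grad}. Also $\PP_\xi[\sigma\ne0]>0$ for each $\xi$, so
$q(z,\xi)\le\max_jq(e_j,\xi)<1$ for integer $z\neq0$.

Finally, $L_0q=0$, so Taylor's formula gives \eqref{eq:almost} at integer
points. It extends to all points because $\nabla\LL_0q=O(|x|^{-p-1})$.
\end{proof}

\begin{proposition}[Exact decay]\label{prop:tail}
There is $c_0>0$ such that $R^pq(Rx,\xi)\to c_0h_p(x,\xi)$ as $R\to\infty$,
together with its gradient, locally uniformly in $x\in\RR_+^d\setminus\{0\}$.
Thus \eqref{eq:h} holds with $h=c_0h_p$, and $\LL_0h=0$.
\end{proposition}

\begin{proof}
Let $(x_t,\xi_t)$, under $\widehat\PP$, follow the flows of the linear process
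with the switching rates $Q_{\xi\zeta}(0)h_p(x,\zeta)/h_p(x,\xi)$. Its
generator is $\widehat\LL f=h_p^{-1}\LL_0(h_pf)$, and it commutes with
dilations. Put $f=q/h_p$. By Lemma \ref{lem:q}, on $\{|x|\ge1\}$ we have
\begin{equation}\label{eq:f}
 f\asymp1,\qquad|\nabla f|\lesssim|x|^{-1},\qquad|\widehat\LL f|\lesssim|x|^{-1}.
\end{equation}
We show that $f$ has a limit as $|x|\to\infty$. The gradients then converge
too, by the bound on $\nabla^2q$.

\step{1} Reduction to one sphere.

Start with $|x|\ge R\ge1$, and let $T_R$ be the first time that $|x_t|=R$. The
function $\varphi_a=h_a/h_p\asymp|x|^{p-a}$ satisfies
$\widehat\LL\varphi_a=g(a)\varphi_a$. With $a=p/2$ this gives
$\widehat\EE|x_t|^{p/2}\to0$, so $T_R<\infty$ almost surely. With $a=p+1$,
Dynkin's formula gives $\widehat\EE\int_0^{T_R}|x_t|^{-1}dt\lesssim1/R$. By
\eqref{eq:f},
\[
 f(x,\xi)=\widehat\EE f(x_{T_R},\xi_{T_R})+O(1/R).
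\]
It remains to prove that the oscillation of $f$ on $\{|x|=R\}\times\mathcal E$
tends to zero.

Call a function $\psi$ on $(\RR_+^d\setminus\{0\})\times\mathcal E$
\emph{harmonic} if it is bounded, if
$\widehat\EE_{x,\xi}\psi(x_t,\xi_t)=\psi(x,\xi)$ for all $t$, and if
\begin{equation}\label{eq:lip}
 |\psi(x,\xi)-\psi(x',\xi)|\lesssim|x-x'|/\min\{|x|,|x'|\}.
\end{equation}
By \eqref{eq:f} and the Arzel\`a--Ascoli theorem, the functions $f(R\,\cdot)$
are precompact for locally uniform convergence as $R\to\infty$, and every limit
is harmonic. So it suffices to show that harmonic functions are constant.

\step{2} Harmonic functions are invariant under dilations.

Let $\mathcal S$ be the set of products
$e^{t_kA^{\zeta_k}}\cdots e^{t_1A^{\zeta_1}}$ with $k\ge1$ and $t_i>0$. These
matrices have positive entries. Since the environment is irreducible, each
point $(Mx,\zeta)$ with $M\in\mathcal S$ lies in the support of the process
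started from $(x,\xi)$, at time $t_1+\dots+t_k$. Hence a harmonic function that
attains its supremum at $(x,\xi)$ also attains it at all these points.

Let $\psi$ be harmonic, and let $M\in\mathcal S$ have Perron eigenvalue
$\vartheta$ and Perron vector $v$. The function
$\psi^*(x,\xi)=\psi(\vartheta x,\xi)-\psi(x,\xi)$ is harmonic. Suppose that its
supremum $m$ is positive. Dilate $\psi$ so that a maximizing sequence for
$\psi^*$ lies on the unit sphere, and pass to a locally uniform limit. We may
thus assume that $m$ is attained at some $(x,\xi)$. Then $\psi^*(M^kx,\xi)=m$
for all $k$. After normalizing $v$, we have $M^kx=\vartheta^k(v+o(1))$. By
\eqref{eq:lip},
\[
 \psi(\vartheta^{k+1}v,\xi)-\psi(\vartheta^kv,\xi)\longrightarrow m,
\]
which contradicts boundedness. The same argument applies to $-\psi$. So $\psi$
is invariant under dilation by $\vartheta$.

Some $M\in\mathcal S$ has $\vartheta\ne1$, for otherwise \eqref{eq:comparable}
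would give $|M_t|\asymp1$ and $g\equiv0$. Shrinking its durations $t_i$
continuously to zero produces a whole interval of Perron eigenvalues. These
generate the group of all dilations.

\step{3} Harmonic functions are constant.

By Step 2, $\psi$ attains its maximum and its minimum. Each of them is also
attained along a sequence $(M^kx,\zeta)$, for fixed $M\in\mathcal S$ and
$\zeta\in\mathcal E$. The direction of $M^kx$ tends to that of $v$, so both
extrema equal $\psi(v,\zeta)$.
\end{proof}

\section{The Regenerative Process}\label{sec:regen}

This section expresses the extinction time through a stationary flux and shows
that states near extinction contribute little to the flux. We fix $s\ge0$ and
initial states $\eta_0$ as in Theorem \ref{thm:main}. Constants may depend on
$s$.

\subsection{Flux Identities}

Send the chain back to $\eta_0$ whenever the infection dies out, and also at
the times of an independent Poisson process of rate $\alpha=sK^{-p}$. We call
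the result the \emph{regenerative process}. Its regeneration rate $\Phi$, which
we call the \emph{flux}, and its stationary distribution $\nu$ are given by
\[
 \frac1\Phi=\EE\int_0^\tau e^{-\alpha t}dt,\qquad
 \nu(f)=\Phi\,\EE\int_0^\tau e^{-\alpha t}f(\eta_t)\,dt.
\]
Thus $\EE\tau=1/\Phi$ if $s=0$, and $\EE e^{-\alpha\tau}=1-\alpha/\Phi$ in
general. Dynkin's formula gives
\[
 \nu(L_Kf)=\Phi\,\bigl(\EE[e^{-\alpha\tau}f(\eta_\tau)]-f(\eta_0)\bigr)+\alpha\nu(f).
\]
We use three consequences:
\begin{gather}
 |\nu(L_Kf)|\le2\Phi\sup|f|,\label{eq:bounded}\\
 \nu(L_Kf)\ge-\Phi f(\eta_0)\quad\text{if }f\ge0,\label{eq:positive}\\
 (1-q_0)\Phi=\nu(L_Kq)+\alpha(1-\nu(q)).\label{eq:flux}
\end{gather}
Here $q$ stands for $q(Z,\xi)$, which equals $1$ at time $\tau$. Likewise $h_a$
stands for $h_a(Z,\xi)$ under $L_K$.

By (A1) and (A2), the jumps of $Z$ have total rate $O(|Z|)$, and recoveries
have rate at least $c|Z|$. From a state with $|Z|\le R$, extinction within unit
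time therefore has probability at least $c_R$. The mean time spent in such
states before $\tau$ is at most $1/c_R$, so
\begin{equation}\label{eq:small}
 \nu(|Z|\le R)\le C_R\Phi.
\end{equation}

We may assume that $\eps_K\ge K^{-1/2}$. Define
\[
 W=(\|Y\|^2+K^{-1})^{1/2},\qquad V=|X|+W+\eps_K.
\]

\begin{lemma}\label{lem:generator}
On $\{Z\ne0\}$, uniformly for $0<a\le p+1$,
\begin{align}
 |L_Kq|&\lesssim Vq,\label{eq:Lq}\\
 L_Kh_a&=g(a)h_a+O\bigl((V+|Z|^{-1})|Z|^{-a}\bigr),\label{eq:Lh}\\
 L_KW&\le-cW+C(|X|+\eps_K).\label{eq:LW}
\end{align}
If $\Psi$ is smooth and $f=f(Z,\xi)>0$ changes by $O(f/|Z|)$ at each jump of
$Z$, then
\begin{equation}\label{eq:product}
 L_K\bigl(f\,\Psi(W)\bigr)=\Psi(W)L_Kf+f\,\Psi'(W)L_KW+O(f/K).
\end{equation}
\end{lemma}

\begin{proof}
The rates of the jumps of $Z$ under $L_K$ and $L_0$ differ by $O(V|Z|)$, and
the switching rates differ by $O(V)$. Together with $L_0q=0$, \eqref{eq:L0h}
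and the gradient bounds, this gives \eqref{eq:Lq} and \eqref{eq:Lh}.

As a function of $Y$, the quantity $W$ has gradient $Y/W$ and Hessian
$O(K^{1/2})$. The jumps of $Y$ have size $O(1/K)$ and total rate $O(K)$. By
(A3), $L_KW\le-c\|Y\|^2/W+C(|X|+\eps_K)$. Since $\|Y\|^2/W\ge W-K^{-1/2}$, we
obtain \eqref{eq:LW}.

Finally, $L_K\Psi(W)=\Psi'(W)L_KW+O(1/K)$. The transitions that change both $f$
and $W$ have rate $O(|Z|)$, so the cross term in \eqref{eq:product} is $O(f/K)$.
\end{proof}

\subsection{Mass Near Extinction}

The next lemma says that the background has time to relax while the infection
declines.

\begin{lemma}\label{lem:background}
There are $\kappa\in(0,\frac12]$ and $C$ such that, for each fixed
$\delta\in(0,1]$ and with $\chi=(\delta+|X|)^{-\kappa}$,
\[
 \nu\bigl(W|X|^{-p}\chi\bigr)\le C\,\nu\bigl((|X|+\eps_K)|X|^{-p}\chi\bigr)+o(K^p\Phi).
\]
\end{lemma}

\begin{proof}
For $K\ge1/\delta$, each jump multiplies $\chi$ by $1+O(\kappa/|Z|)$. By
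\eqref{eq:Lq}, it follows that $L_K(q\chi)\le C_1(V+\kappa)q\chi$, where $C_1$
does not depend on $\delta$ or $\kappa$. Put $f=q\chi We^{BW}$. With $c$ as in
\eqref{eq:LW}, formula \eqref{eq:product} gives
\[
 L_Kf\le q\chi e^{BW}\bigl[C_1W(W+\kappa)-cW(1+BW)+C_B(|X|+\eps_K)\bigr].
\]
Choose $B=C_1/c$ and $\kappa\le c/(2C_1)$. Then
$L_Kf\le q\chi[-\frac c2W+C(|X|+\eps_K)]$. Our assumption on the initial states
gives $f(\eta_0)\lesssim\delta^{-\kappa}W_0|Z_0|^{-p}\to0$. Now apply
\eqref{eq:positive} and use $K^pq\asymp|X|^{-p}$.
\end{proof}

\begin{proposition}[Moment bounds]\label{prop:moments}
Let $p_0=\max\{p/2,\,p-\frac14\}$. Then
\begin{equation}\label{eq:moments}
 K^p\Phi+\nu(|X|^{-p_0})+\nu(V|X|^{-p})\lesssim1,\qquad
 \nu(|X|^{-p})\lesssim\log K,
\end{equation}
and, for $0<\delta\le1$,
\begin{equation}\label{eq:UI}
 \limsup_{K\to\infty}\nu\bigl(V|X|^{-p};\,|X|\le\delta\bigr)\lesssim\delta^\kappa.
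\end{equation}
\end{proposition}

\begin{proof}
Put $\Theta=1+\nu((|X|+\eps_K)|X|^{-p})$, which is finite for each $K$.

\step{1} A bound on the flux.

Lemma \ref{lem:background} with $\delta=1$ gives
$\nu(V|X|^{-p})\le C\Theta+o(K^p\Phi)$. Since $q_0\le1-c$, relations
\eqref{eq:flux} and \eqref{eq:Lq} give $K^p\Phi\lesssim1+\nu(V|X|^{-p})$. Hence
\begin{equation}\label{eq:theta1}
 K^p\Phi+\nu(V|X|^{-p})\lesssim\Theta.
\end{equation}

\step{2} Moments of order less than $p$.

Let $p_0\le a<p$ and $b=p+\frac12$. Convexity gives $g(a)\le-c(p-a)$. Since
$a+1\ge b+\frac14$, there is $R$, independent of $a$, such that $g(b)h_b$
dominates the error $O(|Z|^{-a-1})$ in \eqref{eq:Lh} when $|Z|>R$. Therefore
\[
 L_K(h_a-h_b)\le-c(p-a)|Z|^{-a}+CV|Z|^{-a}+C\one\{|Z|\le R\}.
\]
The function $h_a-h_b$ is bounded on integer points. Integrate against $\nu$,
multiply by $K^a$, and use \eqref{eq:bounded}, \eqref{eq:small} and
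\eqref{eq:theta1}. As $|X|^{-a}\lesssim|X|^{-p}$, we obtain
\begin{equation}\label{eq:theta2}
 (p-a)\,\nu(|X|^{-a})\lesssim\nu(V|X|^{-a})+K^a\Phi\lesssim\Theta.
\end{equation}

\step{3} Closing the estimate.

Take $a=p-1/\log K$ in \eqref{eq:theta2}. Since $|X|\ge1/K$ under $\nu$, we have
$|X|^{-p}\le e|X|^{-a}$, so $\nu(|X|^{-p})\lesssim\Theta\log K$. Next take
$a=p_0$, and note that $|X|^{1-p}\le t^{3/4}|X|^{-p_0}+C_t$ for $0<t<1$. These
bounds give
\[
 \Theta\le1+C_t+C\bigl(t^{3/4}+\eps_K\log K\bigr)\Theta.
\]
Choosing $t$ small, we conclude that $\Theta\lesssim1$. This proves
\eqref{eq:moments}.

For \eqref{eq:UI}, note that $1-p-\kappa\ge-p_0$. So the right-hand side in
Lemma \ref{lem:background} is at most $C+o(1)$, with $C$ independent of
$\delta$. On $\{|X|\le\delta\}$ we have $\chi\ge(2\delta)^{-\kappa}$, which
handles the term $W$ in $V$. The other two terms contribute at most
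$C\delta^{3/4}+C\eps_K\log K$.
\end{proof}

\section{Proof of the Eyring--Kramers Law}\label{sec:proof}

We now pass to the limit in \eqref{eq:flux}, and then check the hypotheses in
the three applications.

\subsection{Flux Estimate}

\begin{proposition}[Limit of the flux]\label{prop:flux}
Suppose that the law of $(U,\xi)$ under $\nu$ converges weakly to $\mu$ along a
subsequence. Then $\mu$ is a persistent stationary law, $\LL h$ is
$\mu$-integrable, and along this subsequence
\[
 (1-q_0)K^p\Phi\longrightarrow\int\LL h\,d\mu+s.
\]
\end{proposition}

\begin{proof}
For a $C^2$ function $f$ of $(u,\xi)$, (A1) gives $L_Kf-\LL f\to0$ uniformly.
Since $\Phi\to0$, \eqref{eq:bounded} yields $\int\LL f\,d\mu=0$. By
Echeverr\'ia's theorem \cite[Theorem 4.9.17]{ek}, a law with this property is
the marginal of a stationary solution of the martingale problem for $\LL$. That
problem is well posed because the vector fields are Lipschitz and the switching
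rates are bounded. So $\mu$ is stationary.

Fatou's lemma and \eqref{eq:moments} show that $\mu(x=0)=0$ and that
$(|x|+\|y\|)|x|^{-p}$ is $\mu$-integrable. The latter function dominates
$\LL h=(\LL-\LL_0)h$ up to a constant.

By Proposition \ref{prop:tail}, uniformly on $\{|X|\ge\delta\}$,
\[
 K^pq(Z,\xi)-h(X,\xi)\to0,\qquad
 K^{p+1}[q(Z+\ell',\xi)-q(Z,\xi)]-\langle\ell',\nabla h(X,\xi)\rangle\to0.
\]
Hence $K^pL_Kq-\LL h(U,\xi)\to0$ uniformly on that set. By \eqref{eq:Lq} and
\eqref{eq:UI}, the set $\{|X|\le\delta\}$ contributes $O(\delta^\kappa)+o(1)$
to $K^p\nu(|L_Kq|)$. Letting $\delta\to0$, we obtain
$K^p\nu(L_Kq)\to\int\LL h\,d\mu$. Finally, $\nu(q)\lesssim K^{-p}\log K\to0$,
and \eqref{eq:flux} completes the proof.
\end{proof}

\begin{lemma}[Lower bound on the flux]\label{lem:lower}
There are $c,\delta_0>0$ such that $K^p\Phi\ge c\,\nu(|X|\le\delta_0)-o(1)$.
\end{lemma}

\begin{proof}
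Let $a=p_0$. For a large fixed $B$, \eqref{eq:Lq}, \eqref{eq:LW} and
\eqref{eq:product} give
\[
 K^pL_K(qe^{-BW})\ge|X|^{-p}\bigl[cW-C(|X|+\eps_K)\bigr].
\]
Since $g(a)<0$, \eqref{eq:Lh} gives, for a large fixed $R$,
\[
 -K^aL_Kh_a\ge|X|^{-a}(c-CV)-CK^a\one\{|Z|\le R\}.
\]
Put $\psi=K^pqe^{-BW}-K^ah_a$ and add the two inequalities. For small $|X|$,
the term $cW|X|^{-p}$ absorbs $CW|X|^{-a}$, while $c|X|^{-a}$ absorbs
$C|X|^{1-p}$ and $C(|X|+\eps_K)|X|^{-a}$. Thus there is $\delta_1>0$ such that,
on $\{0<|X|\le\delta_1\}$,
\[
 L_K\psi\ge c-C\eps_K|X|^{-p}-CK^a\one\{|Z|\le R\}.
\]
We have $c|X|^{-p}-C|X|^{-a}\le\psi\le C|X|^{-p}$ when $Z\ne0$. So there are
constants $B_1$ and $\delta_0$ with $\psi\le B_1$ on $\{|X|\ge\delta_1\}$ and
$\psi>B_1$ on $\{0<|X|\le\delta_0\}$. The function $f=(\psi-B_1)_+$ is bounded
by $CK^p$, and $L_Kf\ge\one\{\psi>B_1\}L_K\psi$ by convexity. Now
\eqref{eq:bounded}, \eqref{eq:small} and \eqref{eq:moments} give
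\[
 CK^p\Phi\ge\nu(L_Kf)\ge c\,\nu(|X|\le\delta_0)-C\eps_K\log K-CK^{a-p}.\qedhere
\]
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\mathcal U\times\mathcal E$ is compact, every subsequence has a further
subsequence as in Proposition \ref{prop:flux}. In particular, a persistent
stationary law exists.

Take $s=0$, so that $\EE\tau=1/\Phi$. Then \eqref{eq:moments} gives
$\EE\tau\gtrsim K^p$. Along a subsequence with limit $\mu$, Lemma
\ref{lem:lower} gives $\liminf K^p\Phi\ge c\mu(|x|<\delta_0)$, which is
positive if $\mu$ reaches the boundary. This proves (1).

If $\mu$ is unique, then for every $s\ge0$ the whole sequence satisfies
\begin{equation}\label{eq:final}
 (1-q_0)K^p\Phi\longrightarrow\gamma+s.
\end{equation}
Suppose that $\mu$ reaches the boundary. The previous paragraph and the bound
$q_0\le1-c$ show that $\gamma>0$. The case $s=0$ of \eqref{eq:final} is the
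first formula in \eqref{eq:EK}. The second follows from
$\EE e^{-s\tau/K^p}=1-s/(K^p\Phi)$.

If instead $\mu(|x|<\delta)=0$ for some $\delta$, we may cut $h$ off near $x=0$
without changing \eqref{eq:gamma}. Stationarity then gives $\gamma=0$, and
\eqref{eq:final} gives $K^{-p}\EE\tau\to\infty$.
\end{proof}

\subsection{Applications}

In all three models the switching rates are constant, and the limit process
satisfies $\dot x_t\le A^{\xi_t}x_t$. Hence $x_t\le M_tx_0$. Under (A4), we have
$\EE_\xi|M_t|^{-p-1}\to\infty$, so $|M_t|$ is arbitrarily small with positive
probability for large $t$. Thus every stationary law reaches the boundary, and
the main point to check is uniqueness.

\begin{proof}[Proof of Theorem \ref{thm:sis}]
Assumptions (A1)--(A3) hold with $n=0$, $\mathcal U=\prod_i[0,\theta_i]$,
$\eps_K=1/K$ and
\[
 F_i^\xi(x)=(\theta_i-x_i)(\lambda(\xi)x)_i-\rho_i(\xi)x_i.
\]
Uniqueness follows from a standard monotonicity argument (compare \cite{bs}),
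which we include. Let $(x_t,\xi_t)_{t\in\RR}$ be a stationary limit process
with a persistent law. By irreducibility, all entries of $x_t$ are positive.
The flows preserve the coordinatewise order. So the solutions started from
$\theta=(\theta_i)$ at time $-k$ decrease, as $k\to\infty$, to a stationary
solution $\bar x_t\ge x_t$ that depends only on the environment.

Put $m_t=\min_ix_{t,i}/\bar x_{t,i}\in(0,1]$. We have
\[
 F_i^\xi(mx)-mF_i^\xi(x)=m(1-m)\,x_i\,(\lambda(\xi)x)_i.
\]
By comparison, $m_t$ is nondecreasing, and it increases strictly while $m_t<1$
and $\lambda(\xi_t)\ne0$. Such an environment exists by (A4), and it recurs. A
stationary nondecreasing process is constant, so $m_t=1$ and $x_t=\bar x_t$.
The persistent law is therefore unique, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contact}]
Let $Z$ be the number of infected vertices. Decompose the indicator of the
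infected set into a constant and a function of mean zero. The spectral
assumption then shows that the total infection rate is
$\lambda_\xi Z(1-Z/K)+o(Z/\log K)$. So (A1)--(A3) hold with $n=0$ and
\[
 F^0(x)=-x(r_0+\lambda_0x),\qquad F^1(x)=x(r_1-\lambda_1x).
\]
By the Feynman--Kac formula, $g(a)$ is the top eigenvalue of
\[
 \begin{pmatrix}-k_0+ar_0&k_0\\k_1&-k_1-ar_1\end{pmatrix}.
\]
Its determinant is $ar_0r_1(a_0-a_1-a)$, and its trace is negative for
$a\le a_0$. Hence (A4) holds with $p=a_0-a_1$. The previous proof shows that
the persistent law $\mu$ is unique and is the law of $(\bar x_0,\xi_0)$. It
remains to compute $\gamma$.

\step{1} The stationary law.

The law $\mu$ has density $\mu_i=J/|F^i|$ on $(0,r_1/\lambda_1)\times\{i\}$,
where
\[
 J(x)=C_*\,x^p\Bigl(1-\frac{\lambda_1x}{r_1}\Bigr)^{a_1}
 \Bigl(1+\frac{\lambda_0x}{r_0}\Bigr)^{-a_0}.
\]
Indeed, $J$ vanishes at both ends and solves the stationary equation
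$J'=k_0\mu_0-k_1\mu_1$. Put $\bar k=k_0k_1/(k_0+k_1)$, so that environment $i$
has stationary probability $\bar k/k_i$. The substitution
$1/x=\lambda_1/r_1+\Delta t$ gives
\[
 \frac{\bar k}{k_1}=\int\mu_1\,dx
 =\frac{C_*}{r_1\Delta^p}\int_0^\infty\frac{t^{a_1-1}}{(1+t)^{a_0}}\,dt,
 \qquad\text{so}\qquad
 C_*=\frac{\bar k\,\Delta^p\,\Gamma(a_0)}{\Gamma(a_1+1)\,\Gamma(p)}.
\]

\step{2} The test function.

Given the environment, the probability $v_t$ that an individual of the
branching process born at time $t$ has progeny at time $T$ solves
$-\dot v_t=F^{\xi_t}(v_t)$, with $v_T=1$. A stationary two-state chain is
reversible. Letting $T\to\infty$, we see that $(1-e^{-\sigma},\xi_0)$ has law
$\mu$. Since $\mu_i(x)\sim C_*x^{p-1}/r_i$ as $x\to0$,
\[
 q(z,i)=\frac{k_i}{\bar k}\int(1-x)^z\mu_i(x)\,dx
 \sim\frac{C_*\Gamma(p)\,a_i}{\bar k}\,z^{-p}\qquad(z\to\infty).
\]
Thus $h(x,i)=C_*\Gamma(p)a_ix^{-p}/\bar k$.

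\step{3} The flux.

The stationary equation gives
$\sum_i\mu_i(x)\LL h(x,i)=\bigl(J(x)[h(x,1)-h(x,0)]\bigr)'$. Therefore
\[
 \gamma=\lim_{x\to0}J(x)[h(x,0)-h(x,1)]=\frac{C_*^2\,p\,\Gamma(p)}{\bar k}
 =\bar k\,\Delta^{2p}\,\frac{p\,\Gamma(a_0)^2}{\Gamma(p)\,\Gamma(a_1+1)^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sirs}]
Assumptions (A1)--(A3) hold with $d=n=1$ on the triangle
$\{x,y\ge0,\ x+y\le1\}$, with
\[
 F^i(x,y)=\bigl(\lambda_ix(1-x-y)-\rho x,\ \rho x-wy\bigr).
\]
The linear process is the one in the previous proof, so (A4) holds with
$p=a_0-a_1$. Every persistent stationary law is carried by the open triangle.
There $F^1$ has a zero $u^*=(x^*,y^*)$, and along its flow
\[
 \frac d{dt}\Bigl[x-x^*\log x+\frac{\lambda_1}{2\rho}(y-y^*)^2\Bigr]
 =-\lambda_1(x-x^*)^2-\frac{\lambda_1w}{\rho}(y-y^*)^2.
\]
So $u^*$ attracts every point of the open triangle. At $u^*$, the vector
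$G=F^1-F^0$ is horizontal and nonzero. The bracket
$[F^1,G](u^*)=-DF^1(u^*)G(u^*)$ has nonzero second entry, because $\rho>0$.

Bakhtin and Hurth \cite[Theorem 1]{bh} proved that a system of smooth, forward
complete vector fields, switched at constant positive rates, has at most one
stationary law if the Lie algebra of the fields has full rank at a point that
can be approached from every initial point. This applies on the open triangle,
and Theorem \ref{thm:main} completes the proof.
\end{proof}

\end{document}
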